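# Unitals in which every point is the center of a translation are hermitian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite unital is hermitian as soon as every point is the center of some non-trivial translation. Grundhöfer, Stroppel and Van Maldeghem obtained this conclusion under the further assumption that some translation is an involution. In particular, a non-hermitian unital with a point-transitive automorphism group has no non-trivial translation. The proof uses the classification of finite simple groups.

## 1. Introduction

A *unital* of order $q\ge2$ is a $2$-$(q^3+1,q+1,1)$ design. It has $q^2(q^2-q+1)$ blocks, and $q^2$ of them pass through each point. A *translation with center $x$* is an automorphism fixing $x$ and every block through $x$. These automorphisms form a group $T_x$.

The following results are due to Grundhöfer, Stroppel and Van Maldeghem.

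* **(K1)** A non-trivial translation fixes only its center [11, Theorem 1.3]. Hence $|T_x|$ divides $q$.
* **(K2)** If $|T_x|=q$ for three non-collinear points $x$, the unital is hermitian [11]. See [12] for the case of two such points.
* **(K3)** If $T_x\ne1$ for all $x$, and some translation has order $2$, the unital is hermitian [13, Theorem 4.3].

To my knowledge, (K2) and (K3) are the strongest known characterizations of this kind. The first needs translation groups of the largest possible order, and the second never applies when $q$ is odd. We remove the involution from (K3).

> **Theorem.** If every point of a finite unital is the center of a non-trivial translation, then the unital is hermitian. In particular, its order is a prime power.

Nothing is assumed about the orders of the translations, and the automorphism group is not assumed to be transitive. "Every point" cannot be replaced by "three non-collinear points", as the Figueroa unitals show [13, Section 5].

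> **Corollary.** For a finite unital the following are equivalent.
> 1. It is hermitian.
> 2. Its automorphism group is point-transitive and contains a non-trivial translation.
> 3. For some prime $p$, every block contains the center of a translation of order $p$.

*Proof.* Hermitian unitals satisfy 2 and 3, and 2 implies the hypothesis of the Theorem. Assume 3, and let $\Delta$ be the set of centers of translations of order $p$. By (K1), $|\Delta|\equiv|\Delta\cap B|\equiv1 \pmod p$ for every block $B$. Counting along the blocks through a point outside $\Delta$ would give $|\Delta|\equiv q^2\equiv0\pmod p$. So $\Delta$ contains every point, and the Theorem applies. ∎

Sections 2–5 reduce the Theorem to a question about a simple group. Sections 6–8 eliminate the simple groups, mainly by using the factorization $q^3+1=(q+1)(q^2-q+1)$. Standard facts on simple groups are taken from [3] and [9].

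We do not use (K3). Its proof in the January 2022 version of [13] takes a certain normal subgroup of odd order to be abelian and regular (Proposition 3.3 there). The hypotheses of that proposition do not force this, as non-affine Hall triple systems show. Section 3 gives an argument that avoids this step.

## 2. Preliminaries

All groups are finite. We write $n_\ell$ for the $\ell$-part of an integer $n$.

A *translation system* consists of a group $X$ acting on a finite set, together with subgroups $T_x$ satisfying $T_x^g=T_{x^g}$, such that every non-identity element of $T_x$ has $x$ as its only fixed point. **From now on, "translation" means a non-identity element of some $T_x$.** An element commuting with a translation fixes its center. In particular, translations with different centers do not commute.

We use the $Z_p^*$-theorem ([8] for $p=2$, [14] for odd $p$): *an element of prime order $p$ in a group $X$ that commutes with none of its other conjugates is central modulo $O_{p'}(X)$.*

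**Lemma 1.** Consider a translation system and a prime $p$.

(a) Each $H\le X$ is transitive on the set of centers of the translations of order $p$ in $H$.

(b) Let $\tau\in T_x$ have order $p$ and normalize a subgroup $N$ with $N\cap T_x=1$. Then $N_x=C_N(\tau)$, $[N,\tau]\le O_{p'}(N)$, and $x^N=x^{O_{p'}(N)}$.

*Proof.* (a) This is Gleason's lemma, as used in [11, 13]. An $H$-orbit containing such a center has length $\equiv1 \pmod p$. An orbit missing such a center has length $\equiv 0\pmod p$.

(b) We have $[N_x,\tau]\le N\cap T_x=1$, so $N_x=C_N(\tau)$. If $n\in N$ and $\tau^n$ commutes with $\tau$, then $n\in N_x$ and $\tau^n=\tau$. The $Z_p^*$-theorem, applied to $N\langle\tau\rangle$, gives the second claim. For the third, apply (a) to $O_{p'}(N)\langle\tau\rangle$, which contains every $\tau^n$. ∎

**For the rest of the paper, fix a counterexample to the Theorem**, of order $q$, with point set $U$ and automorphism group $G$. By (K1) and (K2), $q$ is not prime, so $q\ge4$. We write $xy$ for the block joining $x$ and $y$. We often use the following elementary fact.

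**(1)** The number $q^2-q+1$ is not divisible by $9$, and it is divisible by $3$ exactly when $q+1$ is. Its prime divisors other than $3$ are $\equiv1\pmod 6$ and do not divide $q(q+1)$.

**Lemma 2.**

(a) A translation fixes no block missing its center. If $\sigma,\tau$ are translations with distinct centers $x,y$, then $\sigma\tau$ fixes the block $xy$ and no point outside it.

(b) Let $1\ne g\in G$ have fixed point set $F$. Then $|F|\le q^2+q-2$. Also $|F\setminus B|\le q^2-1$ for each block $B$ fixed by $g$.

(c) We have $|x^G|\ge1+q^2|T_x|$. A non-trivial normal subgroup of $G$ fixes no point.

(d) Suppose that a prime $p$ divides every $|T_x|$, and let $O$ be a normal $p'$-subgroup of $G$. Then every prime divisor of $|x^O|$ divides $q+1$.

*Proof.* (a) A fixed block missing the center would be fixed pointwise. If $\sigma\tau$ fixed $z\notin xy$, then $z^\sigma=z^{\tau^{-1}}$ would lie in $xz\cap yz=\{z\}$. Both contradict (K1).

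(b) Let $z\notin F$. At most one block through $z$ is fixed, and it contains at most $q-1$ points of $F$. Every other block through $z$ contains at most one. This gives the first bound, and the second when $B\not\subseteq F$. When $B\subseteq F$, the second bound follows from the first.

(c) Each block through $x$ contains an image of $x$ under a translation with another center. It also contains the $T_x$-orbit of that image. This gives the bound. The last claim follows from (b).

(d) Let the prime $r$ divide $|x^O|$, and let $\tau\in T_x$ have order $p$. A $\tau$-invariant Sylow $r$-subgroup $R$ of $O$ contains some $u$ with $x^u\neq x$. Put $C=xx^u$. Then $R_C$ is $\tau$-invariant and contains $\tau^{-1}\tau^u$, which moves $x$.

By coprime action, $R_C$ lies in a $\tau$-invariant Sylow $r$-subgroup of $O_C$. All such Sylow subgroups are conjugate under $C_{O_C}(\tau)\le G_x$, so none of them fixes $x$. Hence $r$ divides $|x^{O_C}|$. By Lemma 1(a), $G_C$ is transitive on $C$. Since $O_C\trianglelefteq G_C$, the length $|x^{O_C}|$ divides $q+1$. ∎

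A *spread* is a partition of $U$ into $q^2-q+1$ blocks.

**Lemma 3.** If $K\le G$ fixes every block of a spread $\mathcal S$, then $K_x=1$ for some point $x$.

*Proof.* Let $1\ne g\in K$ have fixed point set $F$. A block outside $\mathcal S$ that contains two points of $F$ lies in $F$.

Suppose that $F$ is not contained in a block. Then $F$ contains a block $C\notin\mathcal S$ and a point $y\notin C$. At least $q$ of the $q+1$ blocks joining $y$ to $C$ lie in $F$, so $|F|\ge q^2+2$. By Lemma 2(b), each block of $\mathcal S$ then contains at least three points of $F$. Hence $|F|\ge3(q^2-q+1)$, contrary to Lemma 2(b). So $|F|\le q+1$.

If all $K_x$ are non-trivial, then $|K_x|-1\ge |K_x|/2\ge|K|/(2(q+1))$. Summing over $x$ gives
$$\tfrac12(q^2-q+1)|K|<(q+1)|K|,$$
which is false for $q\ge4$. ∎

## 3. All translations have odd order

Suppose that $t\in T_x$ is an involution.

First assume that $T_x$ contains no four-group. Then $t$ commutes with none of its other conjugates, so it is central modulo $O=O_{2'}(G)$. Let $y$ be any point, and let $\tau\in T_y$ have prime order. Since $\tau^t\in O\langle\tau\rangle$, Lemma 1(a) gives $y^t\in y^O$. So $t$ stabilizes the set $y^O$ of odd size, and therefore $x\in y^O$. Thus $O$ is transitive. Lemma 2(d) and (1) now give $q^2-q+1=3$, a contradiction.

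Hence $T_x$ contains a four-group, and is not a Frobenius complement. As in [13], we apply Hering's theorem [15]: *if a point stabilizer in a transitive group has a normal subgroup $Q$ of even order that is semiregular on the other points, then either $Q$ is a Frobenius complement, or its normal closure acts as $L_2(2^e)$, $Sz(2^e)$ or $U_3(2^e)$ in the natural doubly transitive action.*

It follows that all blocks through $x$ meet $x^G$ in the same number of points, so $|x^G|\equiv1\pmod{q^2}$. Every translation of prime order therefore fixes a point of $x^G$, which gives $x^G=U$. The only unitals admitting one of these doubly transitive actions are hermitian ([16]; see also [13, Proposition 4.1]). This is a contradiction.

So every $T_x$ has odd order. We note a consequence.

**(2)** A normal subgroup of $G$ has no orbit of length $3$ on blocks.

Indeed, let $B$ belong to such an orbit and let $x\in B$. Then $T_x$ permutes the three blocks and fixes $B$, so it fixes all three. Hence all three contain $x$. This cannot hold for every $x\in B$.

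## 4. Normal subgroups without translations

**Proposition 4.** Let $1\ne K\trianglelefteq G$ contain no translation. Then $G$ is transitive on $U$, the group $K$ is semiregular, and $K$ fixes every block of a $G$-invariant spread.

*Proof.* Let $N\le K$ be a minimal normal subgroup of $G$. For each point $x$ choose $\tau_x\in T_x$ of prime order. By Lemmas 1(b) and 2(c), we have $N_x=C_N(\tau_x)\ne N$, and $|N|$ is coprime to the order of $\tau_x$.

**Step 1. $N$ is abelian.**

Suppose not. Fix $x$, and let $\tau=\tau_x$ have order $p$. We show that $N$ fixes a block through $x$.

*Case 1: $\tau$ normalizes, but does not centralize, a simple factor $S$ of $N$.*

Since $p\nmid|S|$, the group $S$ is of Lie type and $\tau$ acts as a field automorphism [9, §7.1]. So $\tau$ normalizes a Cartan subgroup $D$ and two opposite Borel subgroups $QD$ and $Q^-D$.

The center of $Q$ contains a $D\langle\tau\rangle$-invariant subgroup $Z$ that is the additive group of a field $\mathbb F$. On $Z$, the element $\tau$ acts as a field automorphism of order $p$, and $D$ acts by scalars, including all non-zero squares. One takes for $Z$ the highest long root subgroup, or $Z(Q)$ for $U_3$ and the Suzuki and Ree groups.

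Let $\mathbb F_0=C_Z(\tau)$. Then $V=[Z,\tau]$ is an $\mathbb F_0$-hyperplane of $Z$.

Let $1\ne w\in V$. Then $w=\tau^{-1}\tau^z$ for some $z\in Z$ moving $x$. By Lemma 2(a), the fixed points of $w$ lie on a block $B(w)$ through $x$. Since $p$ is odd, every element of $\mathbb F$ is a square times an element of $\mathbb F_0$. So $w$ is $D$-conjugate into $\mathbb F_0$, and $\mathbb F_0$ fixes $x^Z$ pointwise. Hence $w$ has at least two fixed points, and they determine $B(w)$.

It follows that $C_G(w)$ fixes $B(w)$. In particular $x^Z\subseteq B(w)$, so $B=B(w)$ does not depend on $w$. The block $B$ is fixed by $Q$ and by all the other simple factors of $N$. For $h\in D$, the hyperplanes $V$ and $V^h$ intersect non-trivially, because $p\ge3$. Hence $B^h=B$.

Likewise $Q^-D$ fixes a block through $x$. Both blocks contain $x^D$, and $x^D\neq\{x\}$ because $\tau$ does not centralize $D$. So the blocks coincide. Thus $S$, and with it $N$, fixes $B$.

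*Case 2: $\tau$ centralizes every simple factor that it normalizes.*

Then $N=N_0\times M_1\times\dots\times M_t$ with $t\geq1$, where $N_0\le N_x$ and $\tau$ acts on each $M_i\cong S^p$ by a cyclic shift. The elements $[\tau,m]$ with $m\in M_i$ are the $p$-tuples with product $1$.

The simple group $S$ is generated by an involution $a$ and another element $b$ [18], necessarily of a different order. Choose $m_i\in M_i$ with
$$[\tau,m_i]=(a,b,(ab)^{-1},1,\dots,1).$$
The shifts of this tuple generate a $\tau$-invariant subdirect product in $S^p$. Such a subgroup is a product of diagonal subgroups. Since $p$ is prime, it is either $M_i$ or a single diagonal. The latter is impossible because $a$ and $b$ have different orders. So $M_i\le\langle\tau,\tau^{m_i}\rangle$, and $M_i$ fixes $B_i=xx^{m_i}$.

For $j\ne i$, take $n\ne1$ in a simple factor of $M_j$. The group $N\cap\langle\tau,\tau^{m_in}\rangle$ is a subdirect product of $M_i$ and an abelian group, so it contains $M_i$. The block $xx^{m_in}$ therefore contains both $x^{m_i}$ and $x^n\neq x$. Hence $B_i=B_j$. Thus $x^N\subseteq B_1$, and $N$ fixes $B_1$.

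So every point lies on an $N$-fixed block. These blocks form a spread, because $N$ fixes no point. By Thompson's theorem on fixed-point-free automorphisms of prime order, all the groups $N_x=C_N(\tau_x)$ are non-trivial. This contradicts Lemma 3.

**Step 2. $N$ fixes a block.**

Now $N$ is an elementary abelian $r$-group, and $N=N_x\times V_x$ with $V_x=[N,\tau_x]$. Each element of $V_x$ has the form $\tau_x^{-1}\tau_x^n$. So Lemma 2(a) gives:

**(3)** If $1\ne w\in V_x$, then $w$ fixes the block $xx^w$ and no point outside it.

If such a $w$ fixes a point, it fixes the whole $N$-orbit of that point, and so $N$ fixes $xx^w$. Otherwise $r$ divides $q+1$. By (1), $N$ then has an orbit of length $1$ or $3$ on the $q^2(q^2-q+1)$ blocks. Length $3$ is excluded by (2).

**Step 3. $N$ is semiregular.**

Let $B$ be any $N$-fixed block, and let $x\in B$ and $y\notin B$. By (3), $V_x\cap N_y=1$. Also $V_y\cap N_x=1$ by (3), since $N_x$ fixes at least two points of $B$. Hence $|V_x|=|V_y|$. So all $N$-orbits have the same length $c$, which divides $q+1$, and $V_x$ is regular on each $N$-orbit outside $B$. Moreover:

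**(4)** A block $C\ne B$ that meets $B$ contains at most one point of each $N$-orbit.

Otherwise $C=zz^w$ with $z\notin B$ and $1\neq w\in V_z$. Then $w$ would fix the point $B\cap C$, which we have just excluded.

Suppose that $1\ne m\in N_x$. Each of the $q^3-q$ points outside $B$ is fixed by exactly one of the $c$ elements of $mV_x$. Lemma 2(b) gives $c\ge q$, so $c=q+1$. Each $N$-fixed block is now an $N$-orbit, and is fixed pointwise by an element of $mV_x$.

By Lemma 2(c) there are more than $q+1$ such blocks. So some $n\in mV_x$ fixes two of them, $B'$ and $B''$, pointwise. By (4), $n$ fixes all points on the $q+1$ blocks joining a given point of $B''$ to $B'$. These are $q^2+q+1$ points, contrary to Lemma 2(b). Hence $N$ is semiregular, of order $c$.

**Step 4. $G$ is transitive.**

Keep $x\in B$ and $y\notin B$. Put $H=\langle\tau_x,\tau_y\rangle$ and $Y=x^H\cup y^H$, a subset of $xy$. For $n\in N$, let $\mathcal C_n$ be the $N$-orbit of the block joining $x$ and $y^n$.

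By (4), each $\mathcal C_n$ consists of pairwise disjoint blocks, and the $c$ classes $\mathcal C_n$ are distinct. Each class contains a block through $x$ and a block through $y$, so it is $H$-invariant. Thus every point of $Y$ lies on exactly one block of each class.

Suppose that $h\in H$ fixes distinct points $z,z'\in Y$. Then $h$ fixes the $c$ blocks of these classes through $z$. By (4), each of them meets $z'^N$ in exactly one point, and these $c$ points are distinct. So $h$ fixes $z'^N$ pointwise, and hence centralizes $N$. It therefore fixes every block of every class, and so every point of $Y$.

Thus, in the group $\tilde H$ induced on $Y$, no non-identity element fixes two points. At least $|\tilde H|/2$ non-identity elements fix a point of $x^H$, and the same holds for $y^H$. This forces $x^H=y^H$.

Hence $G$ is transitive, and the $N$-fixed blocks form a $G$-invariant spread $\mathcal S$.

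**Step 5. Conclusion.**

By Lemmas 1(b) and 2(d), every prime divisor of $|x^K|$ divides $q+1$. The common length of the $K$-orbits on $\mathcal S$ divides both $|x^K|$ and $q^2-q+1$. By (1) and (2), this length is $1$. Lemma 3 and the transitivity of $G$ now show that $K$ is semiregular. ∎

## 5. Reduction to a simple group

Let $K$ be maximal among the normal subgroups of $G$ that contain no translation; possibly $K=1$. Put $\bar G=G/K$, let $\Omega$ be the set of $K$-orbits on $U$, and put $v=|\Omega|$. By Proposition 4,
$$v=(q^2-q+1)\,w,\qquad\text{where } w=(q+1)/|K|\text{ is an integer.}$$

For a translation $\tau$ we have $C_K(\tau)=1$, so $\tau K=\tau^K$. Thus:

**(5)** If $\tau$ has center $x$, every element of $\tau K$ is a translation with center in $x^K$.

Consequently the images of the groups $T_x$ form a translation system for $\bar G$ on $\Omega$. Let $L$ be a minimal normal subgroup of $\bar G$.

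**Lemma 5.** The group $L$ is non-abelian simple, and it contains translations with every center.

*Proof.* By the maximality of $K$, the group $L$ contains a translation, say with center $x$. Suppose it contains none with center $y$. Then $G$ is intransitive, so $K=1$. Let $\tau\in T_y$ have prime order $p$. By Lemma 1(b), $L$ is a $p'$-group, and by Lemma 1(a) it is transitive on $x^G$. So $\tau$ fixes a point of $x^G$. Hence $y\in x^G$, a contradiction.

In particular $L$ is non-abelian. Take a translation in $L$ of prime order with center $x$, and a simple factor $S$ that it does not centralize. By Lemma 1(b), $S$ contains a translation with center $x$. Any other factor centralizes $S$, so it fixes $x$, and hence all of $x^L$. But it is conjugate to $S$, so it contains a translation. Since $|x^L|>1$, we conclude that $L=S$. ∎

By Lemma 1(a), $L$ and $\bar G$ have the same orbits $\Omega_1,\dots,\Omega_m$. Put $v_i=|\Omega_i|$.

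For each $x\in\Omega$ choose a minimal normal subgroup $A_x$ of $L_x$ inside the translation group of $x$, in such a way that $A_x^g=A_{x^g}$ for $g\in L$. Then $L_x=N_L(A_x)$. By the odd order theorem, $A_x$ is an elementary abelian $p_i$-group for $x\in\Omega_i$. The $p_i$ are odd prime divisors of $q$, and they are distinct by Lemma 1(a).

**Lemma 6.**

(a) If $m>1$, then $K=1$, $v=q^3+1>(p_1p_2)^3$, and $v_i>3q^2$ for all $i$.

(b) Each $\langle A_x,A_y\rangle$ lies in the image of a block stabilizer $G_B$, and is a proper subgroup of $L$.

(c) Let $d$ be a positive integer each of whose prime divisors is at most $5$ or divides $q+1$. If $d\cdot\gcd(d,3)$ divides every $v_i$, then $d$ divides $q+1$ and $v>(d-1)^3$.

*Proof.* (a) Use Proposition 4 and Lemma 2(c).

(b) Take a block $B$ containing representatives of $x$ and $y$. If the image of $G_B$ contained $L$, then $|x^L|\le q+1$. But every $v_i$ is at least $q^2-q+1$.

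(c) By (1), $d$ divides $w$. So $q\ge d-1$, and $v\ge d(d^2-3d+3)=(d-1)^3+1$. ∎

Fix $x\in\Omega_i$, and write $A=A_x$ and $p=p_i$. A Sylow $p$-subgroup $P\ge A$ of $L$ fixes a point of $\Omega_i$, necessarily $x$. So every conjugate of an element of $A$ that lies in $P$ belongs to $A$. That is, $A$ is strongly closed in $P$.

We use two classification results, for a simple group $L$ and an odd prime $p$.

* Flores and Foote [5, Theorem 1.2]: If $1\neq A<P$ is strongly closed, then $P$ is abelian of the same rank as $A$, or one of (b), (d), (e) below holds.
* [9, Theorem 7.6.1], also tabulated in [7, §3.1]: If $P$ is non-cyclic and $L$ has a strongly $p$-embedded subgroup, then $(L,p)$ occurs in (b), (c) or (e) below.

If $A=P$, or if $P$ is abelian of the same rank as $A$, then every element of order $p$ is a translation, and $L_x$ is strongly $p$-embedded. So for each $i$ one of the following holds.

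* **(a)** $P$ is cyclic and $|A|=p$.
* **(b)** $L$ is $L_2(\rho)$, $U_3(\rho)$ or ${}^2G_2(\rho)$, where $\rho$ is a power of $p$.
* **(c)** $L=\mathrm{Alt}(2p)$ with $p\ge5$, and $A=P$.
* **(d)** $L=G_2(\rho)$ with $\rho\ge4$ and $3\nmid\rho$, and $|A|=3$. Here $L_x=SL_3^{\pm}(\rho).2$ and $v_i=\rho^3(\rho^3\pm1)/2$.
* **(e)** $p=3$ and $L\in\{L_3(4),M_{11},J_2,J_3\}$; or $p=5$ and $L\in\{{}^2F_4(2)',HS,McL,Co_2,Co_3,Fi_{22}\}$; or $p=11$ and $L=J_4$.

As usual, the signs $+$ and $-$ on $L_n$, $SL_n$ and $GL_n$ denote the linear and unitary groups.

## 6. Alternating, sporadic and small groups

**Case (b).** Here $L_x$ is the Borel subgroup $N_L(P)$, and $A=Z(P)$ has order $\rho$. The group $L$ is doubly transitive on $\Omega_i$, and $v_i\in\{\rho+1,\rho^3+1\}$ is even.

If $K\ne1$, the spread partitions $\Omega=\Omega_i$ invariantly into $q^2-q+1$ parts. Primitivity gives $v_i=q^2-q+1$, which is odd. So $K=1$. Now $\rho$ divides $q$, and Lemma 2(c) gives $\rho^3\ge v_i-1\geq q^2\rho$. Thus $\rho=q$ and $\Omega_i=U$, and the unital is hermitian by (K2). So (b) does not occur.

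**The groups $L_2(\rho)$.** Now $p\nmid\rho$. Every semisimple class of elements of order greater than $2$ contains a generating pair [6, Proposition 15]. This contradicts Lemma 6(b).

**Alternating groups.** In case (c), the centralizer of a $p$-cycle in $A$ does not normalize $A$, which is impossible. So $L=\mathrm{Alt}(n)$ with $p\le n<2p$. By Lemma 6(b), it suffices to generate $L$ by two $p$-cycles.

A transitive group containing a $p$-cycle is primitive here, because $2p>n$. If $n\ge p+3$, Jordan's theorem shows that any two $p$-cycles whose supports cover all $n$ letters generate $L$.

For $n=p$, $p+1$, $p+2$, conjugate $(1,\dots,p)$ by $(1,2)$, $(1,p+1)$, $(1,p+1)(2,p+2)$ respectively. The two $p$-cycles generate a transitive group, and their quotient is a $3$-cycle in the first two cases and a $5$-cycle in the third. Jordan's theorem applies again unless $(n,p)=(7,5)$. In that case the group has order divisible by $35$, so it is $\mathrm{Alt}(7)$.

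**Sporadic groups.** By [4, Theorem 3.1], a sporadic group other than the Monster is generated by two conjugates of any element of odd prime order $p$, except possibly when $p=3$ and the group is one of
$$J_2,\ McL,\ Suz,\ Ly,\ Co_1,\ Fi_{22},\ Fi_{23},\ Fi_{24}'.$$
These groups have non-cyclic Sylow $3$-subgroups. Comparing with (e) leaves $J_2$ with $p=3$, which is treated below, and the Monster with all $p_i\ge17$.

In the Monster, $|L_x|_2\le2^7$ and $|L_x|_3\le3^3$ by [3]. Lemma 6(c) with $d=2^{39}3^{16}$ gives $v>10^{57}>|L|$. This is absurd, since the $A_x$ intersect pairwise trivially.

**Small groups.** The following table lists, for certain groups, all remaining primes $p_i$ and the indices $v_i=|L:N_L(A_x)|$, computed from [3].

| $L$ | possible $v_i$, with $p_i$ in brackets | $d$ |
|---|---|---|
| $J_2$ | 280 (3) | 40 |
| ${}^2F_4(2)'$ | 14976 (5), 230400 (13) | 128 |
| $L_3(3)$ | 144 (13) | 16 |
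| $U_3(3)$ | 288 (7) | 16 |
| $L_3(9)$ | 265356 (5), 155520 (7 or 13) | 324 |
| $U_3(9)$ | 194400 (73) | 324 |
| $L_4(3)$ | 75816 (5), 155520 (13) | 324 |
| $U_4(3)$ | 163296 (5), 155520 (7) | 324 |
| $G_2(3)$ | 101088 (7), 54432 (13) | 324 |
| $Sp_6(2)$ | 12096 (5), 34560 (7) | 64 |
| $\Omega_8^-(2)$ | 274176 (5), 1566720 (7), 2903040 (17) | 256 |
| $L_3(4)$ | 280 (3), 2016 (5), 960 (7) | 40, 32, 64 respectively |
| $Sz(8)$ | 1456 (5), 2080 (7), 560 (13) | 16 |

In the last two rows, Lemma 6(a) forces $m=1$. In every row, Lemma 6(c) with the given $d$ then yields a contradiction.

## 7. Groups of Lie type: the characteristic does not divide $q+1$

Now $L$ is of Lie type over $\mathbb F_\rho$, in characteristic $\ell$, and is not isomorphic to a group excluded above. We regard $U_4(2)$ as $PSp_4(3)$. Each orbit is of type (a) or (d), and $p_i\ne\ell$. We first recall the normalizers in case (a), where all subgroups of order $p$ in $L$ are conjugate.

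**Classical groups.** Let $V$ be the natural module, and let $I_n$ be its isometry group:

* type A: $I_n=GL_n^\epsilon(\rho)$ with $n\ge3$;
* type BC: $I_n=Sp_{2n}(\rho)$ with $n\ge2$, or $O_{2n+1}(\rho)$ with $n\ge3$ and $\rho$ odd;
* type D: $I_n=O^\pm_{2n}(\rho)$ with $n\ge4$.

Then $|L|_\ell=\rho^{\nu(n)}$, where $\nu(n)$ is $\binom n2$, $n^2$ or $n(n-1)$ respectively.

Let $k=k(p)$ be the multiplicative order modulo $p$ of $\epsilon\rho$ in type A, and of $\rho^2$ otherwise. Write $\rho^k\equiv\eta\pmod p$ with $\eta=\pm1$, and put $j=n-k$. Since $P$ is cyclic, we have $k\ge2$ and $j<k$, except that $j=k$ is possible in type D.

Put $a=k$ in type A and $a=2k$ otherwise. The lift of $A$ of order $p$ has $\dim[V,A]=a$. Its centralizer in $I_n$ is $C_{\rho^k-\eta}\times I_j$, and this has index $a$ in its normalizer. Therefore
$$|L_x|_\ell\le\rho^{\nu(j)}a_\ell .$$

**Exceptional groups.** For ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, the number $|L_x|_\ell$ is at most $4$, $3$ and $4$ respectively.

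For the other families, let $e$ be the order of $\rho$ modulo $p$. The cyclotomic polynomial $\Phi_e$ occurs exactly once in the order polynomial, and $L_x$ is the normalizer of a Sylow $e$-torus. Put $a=|L_x:C_L(A)|$. The possible pairs $(e,a)$ are as follows [1, Tables 1 and 3].

| $L$ | $A$ lies in a proper parabolic subgroup | $A$ does not |
|---|---|---|
| $G_2$ | | (3,6), (6,6) |
| ${}^3D_4$ | | (12,4) |
| $F_4$ | | (8,8), (12,12) |
| $E_6$ | (5,5), (8,8) | (9,9), (12,12) |
| ${}^2E_6$ | (10,5), (8,8) | (18,9), (12,12) |
| $E_7$ | (5,10), (7,14), (8,8), (9,18), (10,10), (12,12) | (14,14), (18,18) |
| $E_8$ | (7,14), (9,18), (14,14), (18,18) | (15,30), (20,20), (24,24), (30,30) |

In the middle column, $|C_L(A)|_\ell\le\rho^3$. In the last column, $|C_L(A)|$ divides $\Phi_e(\rho)$, with two exceptions. It divides $(\rho^2+\epsilon\rho+1)\Phi_{12}(\rho)$ for $E_6^\epsilon$ with $e=12$, and it divides $(\rho+1)\Phi_e(\rho)$ for $E_7$.

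**Lemma 7.** Put $\delta=\gcd(3,\ell)$. In case (a) we have $|L|_\ell>(\delta|L_x|_\ell)^3$. Equivalently, $(v_i)_\ell>\delta|L|_\ell^{2/3}$.

*Proof.* For a classical group, failure requires $\rho^E\le(\delta a_\ell)^3$, where $E=\nu(n)-3\nu(j)$. In types A, BC and D respectively,
$$E=\tbinom k2+j(k-j+1),\qquad E=k^2+2j(k-j),\qquad E=k(k-1)+2j(k-j+1).$$
Since $E\ge\binom k2$ and $a\le2k$, this forces $k\le4$. The solutions give only the following groups.

* For $k=2$: $L_3(2)$, $L_3^\pm(3)$, $Sp_4(2)'$, $Sp_6(2)$, $\Omega_8^\pm(2)$.
* For $k=3$: $L_3^\pm(3)$, $L_3^\pm(9)$, $L_4^\pm(3)$.
* For $k=4$: $L_4^\pm(2)$.

In $\Omega_8^+(2)$ we would have $p=5$, and $P$ is not cyclic. The group $U_4(2)$ is being treated in characteristic $3$. All the others were excluded in Section 6.

For the remaining groups in the families ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$ and ${}^3D_4$, we have $\delta|L_x|_\ell\le9$ and $|L|_\ell\ge1024$. For the other exceptional groups, $\delta a_\ell\le\ell^3$, so $\delta|L_x|_\ell\le\rho^6$, while $|L|_\ell\ge\rho^{24}$. ∎

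**Lemma 8.** The prime $\ell$ divides $q^2-q+1$ but not $q+1$. In particular, $\ell\ge7$.

*Proof.* By Lemma 7 and the formula in (d), $\ell$ divides every $v_i$, and hence $v$. By (1), it remains to exclude $\ell\mid q+1$. So suppose that $\ell\mid q+1$.

Assume first that some orbit, say $\Omega_1$, is of type (d). Lemma 6(c) applies with $d=\rho^3/\gcd(2,\rho)\ge32$. If $m=1$, it gives $v_1>(d-1)^3$. If $m>1$, then $v_1>3q^2\ge3(d-1)^2$. Both contradict $v_1\le d(2d+1)$.

So all orbits are of type (a). Take $d=\min_i(v_i)_\ell/\delta$. By Lemma 7, $d^3>|L|_\ell^2$. Both numbers are powers of $\ell$, and $d\ge5$. So Lemma 6(c) gives
$$v>(d-1)^3>d^3/2\ge|L|_\ell^2 .$$

Write $L=\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ a simply connected simple algebraic group. Each $A_x$ lies in the image of $\mathbf T^F$ for some $F$-stable maximal torus $\mathbf T$. Distinct groups $A_x$ do not commute, so they need distinct tori. By Steinberg's theorem [2, Theorem 3.4.1], there are exactly $|L|_\ell^2$ such tori. Hence $v\le|L|_\ell^2$, a contradiction. ∎

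## 8. Groups of Lie type: the final contradiction

Since $\ell\nmid q+1$, we have:

**(6)** An $\ell$-subgroup of $G$ that fixes a block also fixes a point.

Call an $\ell$-element $u\in L$ *tame* if it centralizes $A_y$ whenever it fixes $y\in\Omega$. Since $\ell\ge7$, every $\ell$-element is tame unless $L$ is classical, $E_7$ or $E_8$. For $E_7$ and $E_8$, let $V$ be the Lie algebra.

In these three cases, $u$ is tame provided that its unipotent lift satisfies $(u-1)^6=0$ on $V$. Indeed, if $u$ normalizes $A_y$ without centralizing it, then $u$ has a cycle of length at least $\ell$ on the weight spaces of $A_y$ over the algebraic closure. Its minimal polynomial then has degree at least $7$. In particular, long root elements are always tame.

**Step 1. No $A_x$ lies in a proper parabolic subgroup.**

Suppose that $A_x$ does. We may choose the parabolic subgroup so that its unipotent radical $Q$ consists of tame elements.

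* In a classical group, take a maximal parabolic subgroup. Then $(u-1)^3=0$ for $u\in Q$.
* In $E_7$, the listed values of $e$ allow a Levi factor of type $E_6$, $D_6$ or $A_6$. In $E_8$ they allow one of type $E_7$. The associated grading of the Lie algebra has at most five terms, so $(u-1)^5=0$ for $u\in Q$.

Since $C_L(Q)\le Q$, the group $Q$ does not centralize $A_x$, so it does not fix $x$. Choose $x'\in x^Q\setminus\{x\}$. Then $\langle A_x,A_{x'}\rangle=RA_x$, where $R\le Q$ is normalized by $A_x$ and does not fix $x$. By Lemma 6(b) and (6), $R$ fixes some $y\in\Omega$. So $R$ centralizes $A_y$.

If $y\in x^L$, then Lemma 1(a), applied to $N_L(R)$, shows that $R$ fixes $x$. Hence $y\notin x^L$. The orbit of $x$ is not of type (d), since the stabilizers of type (a) in $G_2(\rho)$ have order prime to $\ell$. So the Sylow $p$-subgroups are cyclic, where $p=|A_x|$.

The normal subgroup $C_L(R)$ of $N_L(R)$ does not contain $A_x$, so it is a $p'$-group. By Lemma 1(a), it is transitive on the non-empty set
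$$\Delta=\{z\in y^L: A_z\le C_L(R)\}.$$
Thus $p\nmid|\Delta|$. As $A_x$ stabilizes $\Delta$, it fixes a point of $\Delta$. So $x\in y^L$, a contradiction.

**Step 2. Products of two translations.**

By Step 1 and the Borel–Tits theorem, each $C_L(A_x)$ has order prime to $\ell$. So type (d) does not occur, and the generators of $A_x$ are regular semisimple.

We use Gow's theorem [10]: *in a finite simple group of Lie type, the product of any two regular semisimple classes contains every non-identity semisimple element.* Let $1\ne g\in L$ have order prime to $\ell p_1\cdots p_m$. Gow's theorem and (5) show that every preimage of $g$ in $G$ is a product of two translations with distinct centers.

Consider elements $g\in L$ of the following two kinds.

* **(I)** $K=1$, and $g$ is an involution fixing a point.
* **(II)** $g\neq1$ is an $s$-element, for a prime $s\notin\{3,\ell\}$ dividing $q^2-q+1$.

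In both cases, every preimage $\tilde g$ of the same order fixes a point of $U$. In case (II) this holds because $\tilde g$ fixes a block and $s\nmid q+1$. We claim:

**(7)** An element $g$ of kind (I) or (II) commutes with no tame element $u\ne1$.

Suppose it does. The order of $gu$ is prime to $|K|$, so $g$ and $u$ have commuting preimages $\tilde g$ and $\tilde u$ of the same orders. The element $\tilde u$ fixes no point, because $u$ is tame and each $C_L(A_y)$ is an $\ell'$-group. Hence $\tilde g$ has at least two fixed points. By Lemma 2(a), its fixed points lie on a unique block, and $\tilde u$ fixes this block. This contradicts (6), and proves (7).

**Step 3. $m=1$.**

Distinct orbits have distinct parameters $(k,\eta)$, or distinct parameters $e$. Otherwise the prime belonging to one orbit would divide $|L_x|$ for a point $x$ of another, and some $A_y$ with $y\neq x$ would fix $x$.

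In a classical group, Step 1 determines $(k,\eta)$. In the linear case $k=n$. In the unitary case $k$ is the odd member of $\{n-1,n\}$. In the other cases $\eta=-1$, with $k=n-1$ for $P\Omega_{2n}^+$ and $k=n$ otherwise. So $m=1$.

Suppose that $L$ is exceptional and $m>1$. Then $K=1$. Each row of the last column of the table in Section 7 has at most one odd value of $a$, so some $L_x$ contains an involution. In these groups every involution centralizes a long root element [9, Table 4.5.1]. This contradicts (7).

**Step 4. The only possible prime divisors of $q^2-q+1$ are $3$ and $\ell$.**

Let $s$ be another prime divisor, so that $s\ge7$. Then $s$ divides $v=|L:L_x|$. By Step 2, every $s$-element of $L$ fixes a point. So $s$ divides $|L_x|$, and the Sylow $s$-subgroups of $L$ are not cyclic. We contradict (7) by finding an element of order $s$ that commutes with a tame element $u\ne1$.

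For a classical group, non-cyclicity gives $k(s)\le n/2$.

* In type A with $k(s)\ge2$, take an element of order $s$ in $SL^\epsilon_{n-2}(\rho)$. If $k(s)=1$, take $\mathrm{diag}(\lambda,\lambda,\lambda^{-2},1,\dots,1)$ with $\lambda$ of order $s$. Either element commutes with a transvection.
* In the other types, take $g$ of order $s$ with $\dim[V,g]=2k(s)$. Its fixed space is non-degenerate, of dimension at least $2$ in the symplectic case and at least $4$ in the orthogonal case. This space carries an isometry $u\ne1$ with $(u-1)^3=0$.

For an exceptional group, use the orders of $C_L(A)$ given after the table in Section 7. A prime $s\ge7$ dividing $a\Phi_e(\rho)$ has cyclic Sylow subgroups, unless $s=7$ and $e=14$. So either $L=E_6^\epsilon(\rho)$ and $s\mid\rho^2+\epsilon\rho+1$, or $L=E_7(\rho)$ and $s\mid7(\rho+1)$. In both cases $s$ divides $\rho^6-1$. Hence $s$ divides the order of the subgroup $A_5^\epsilon(\rho)$, respectively $D_6(\rho)$, that centralizes a long root element.

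**Step 5. Conclusion.**

By Step 4 and (1), $q^2-q+1$ equals $\ell^b$ or $3\ell^b$. By Lemma 7,
$$\ell^b=v_\ell>|L|_\ell^{2/3}\ge\ell^2,$$
so $b\ge3$.

By the theorems of Nagell [19] and Ljunggren [17], *for integers $X\ge2$ and $b\ge3$, the equation $X^2+X+1=3Y^b$ has no integer solution, and the only solution of $X^2+X+1=Y^b$ is $18^2+18+1=7^3$.* Taking $X=q-1$ gives $q=19$. But $q$ is not prime.

So no counterexample exists, and the Theorem is proved. ∎
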